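\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}

\title{Recovering pseudo-Anosov flows from fixed points at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barthelm\'e, Bonatti and Mann proved that a pseudo-Anosov flow on a closed $3$-manifold is determined, up to orbit equivalence, by the action of the fundamental group on the circle at infinity of its orbit space. They deduced this from a theorem on Smale-bounded Anosov-like actions. We give a short proof, directly from the axioms, that applies to every Anosov-like action. It rests on a description of the leaves: unless the plane is trivial or skew, and with countably many exceptions, the pairs of endpoints of leaves are the two-point limits of fixed sets of group elements with at least three fixed points on the circle.
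\end{abstract}

\maketitle

\section{Introduction}

This note concerns the classification of pseudo-Anosov flows by group actions. The orbits of the lift of such a flow to the universal cover of a closed $3$-manifold $M$ form a plane, the \emph{orbit space}, which carries two transverse foliations and an action of $\pi_1(M)$. Barbot \cite{Bar} showed that this action determines the flow, and Fenley \cite{Fen12} extended the action to a circle at infinity. That the action on the circle already determines the flow was proved by Barthelm\'e, Frankel and Mann \cite{BFM} for transitive flows, and by Barthelm\'e, Bonatti and Mann \cite{BBM} in general.

The general proof comes at the end of a structure theory for nontransitive actions. Our purpose is to show that this theory can be bypassed. The argument below never distinguishes transitive from nontransitive actions, and it proves a stronger statement.

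\subsection*{Statement of results}
By a \emph{bifoliated plane} we mean a plane $P$ with transverse topological foliations $\cF^+$ and $\cF^-$ whose singularities, if any, are isolated $k$-prongs with $k\geq 3$.

\begin{definition}[Anosov-like action]\label{def_action}
An action of a group $G$ on $P$ that preserves each foliation is \emph{Anosov-like} if the following hold. Here a leaf is called \emph{fixed} if it is invariant under some nontrivial element.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} A nontrivial element preserving a leaf fixes a point $x$ of that leaf. It topologically contracts one of $\cF^\pm(x)$ and topologically expands the other.
\item\label{A2} In each foliation, the fixed leaves have dense union.
\item\label{A3} Singular points have nontrivial stabilizers.
\item\label{A4} A leaf that is nonseparated from another leaf in its leaf space is fixed.
\end{enumerate}
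\end{definition}

This is the definition of \cite{BM}. The one in \cite{BBM} also forbids totally ideal quadrilaterals, which we do not need to do. The plane is \emph{trivial} if it is isomorphic to $\R^2$, and \emph{skew} if it is isomorphic to $\{(s,t): s<t<s+1\}$, with the coordinate foliations. We write $\partial P$ for the circle at infinity.

\begin{theorem}[The circle action determines the plane action]\label{thm_main}
Let $G$ have Anosov-like actions on bifoliated planes $P_1$ and $P_2$, and let $h\colon\partial P_1\to\partial P_2$ be an equivariant homeomorphism. Then there is an equivariant homeomorphism $P_1\to P_2$ that takes the unordered pair of foliations of $P_1$ to that of $P_2$. Unless $P_1$ is skew, it can be chosen to extend $h$.
\end{theorem}

This is \cite[Theorem 1.9]{BBM} without the hypothesis of Smale-boundedness. It gives the classification of flows, \cite[Theorem 1.10]{BBM}. As in \cite{BFM,BM}, orbit equivalences are allowed to reverse time.

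\begin{corollary}\label{cor_flows}
Two (topological) pseudo-Anosov flows on a closed $3$-manifold $M$ are orbit equivalent if the actions of $\pi_1(M)$ on the circles at infinity of their orbit spaces are conjugate.
\end{corollary}

\subsection*{Seeing leaves from the circle}
Let $\Lambda$ be the set of pairs of endpoints of nonsingular leaves of either foliation. For $g\in G$, let $\Fix(g)$ be the set of fixed points of $g$ \emph{in $\partial P$}. Define $X$ to be the set of two-point subsets of $\partial P$ that are Hausdorff limits of sets $\Fix(g_n)$, each having at least three points. Thus $X$ depends only on the circle action.

\begin{theorem}[Leaves are limits of fixed sets]\label{thm_leaves}
For an Anosov-like action on a plane that is neither trivial nor skew, the sets $X$ and $\Lambda$ differ by at most countably many pairs.
\end{theorem}

\begin{corollary}\label{cor_minimal}
For such an action, the induced action on $\partial P$ is minimal.
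\end{corollary}

Minimality was proved for Anosov flows in \cite{Bon} and for Smale-bounded actions in \cite[Theorem 7.3]{BBM}. The general case is suggested in \cite[Remark 7.4]{BBM}.

The idea of recognizing leaves from fixed points at infinity comes from \cite{BFM,BBM}. In \cite{BBM}, a leaf is recognized from a single element, one that fixes a point which is not a corner of a lozenge. The main work is to show that these leaves are dense. This uses Smale classes, boundary leaves, Smale chains and extremal classes \cite[Sections 3, 4 and 6]{BBM}. The proof also uses a description of the boundary dynamics of every element, and the completion theory of \cite{prelam}. Without Smale-boundedness there may be no such leaves at all \cite[Proposition 8.10]{BBM}.

Allowing a sequence of elements removes the need for all of these. If $g$ has a fixed point far out along a leaf, then $\Fix(g)$ is squeezed towards the two ends of that leaf, whatever lozenges $g$ preserves. Conversely, an element with such a fixed set drags leaves of \emph{any} invariant bifoliation towards these two points. The squeezing works for leaves that we call \emph{tight}, and a Baire argument produces tight leaves unless the plane is trivial or skew.

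Besides elementary topology, the proof of Theorem \ref{thm_main} quotes only the construction of $\partial P$ and H\"older's theorem on ordered groups.

\subsection*{Outline}
Section \ref{sec_prelim} collects basic facts, and shows that all but countably many pairs of $\Lambda$ determine the plane. Section \ref{sec_fixed} contains the two lemmas at the heart of the proof. Section \ref{sec_tight} shows that tight leaves are dense. Section \ref{sec_proofs} proves the results above, including the trivial and skew cases of Theorem \ref{thm_main}.

\section{Preliminaries: bifoliated planes and their circles}\label{sec_prelim}

We call leaves of $\cF^+$ \emph{horizontal} and leaves of $\cF^-$ \emph{vertical}. Every definition and statement also applies with the roles exchanged. Each leaf is assumed to contain at most one singular point. This follows from \ref{A1} and \ref{A3}, since the orbit of a second one would accumulate at the first. A \emph{ray} is a properly embedded half-line in a leaf. A \emph{face} of a leaf $l$ is the line bounding a component of $P\smallsetminus l$.

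We use the following standard facts freely. Leaves are properly embedded, and only countably many are singular. A horizontal and a vertical leaf meet at most once. Two nonsingular horizontal leaves that both cross two nonsingular vertical leaves bound with them a \emph{rectangle}, that is, a compact disc foliated as a product. By connectedness, a nonempty set saturated by both foliations is all of $P$. Also, since the nonsingular points form a connected set covered by rectangles, a set $L$ of nonsingular leaves that omits only countably many is \emph{connected under crossing}: any two of its leaves are joined by a finite sequence in $L$, each crossing the next.

\subsection{Fixed leaves}
Consider an Anosov-like action. By \ref{A1}, an element $g\neq 1$ preserving a leaf $l$ has infinite order and a unique fixed point $x$ in $l$. If $l$ is singular, $x$ is its singular point. We pass without comment to a power of $g$ that preserves every ray at $x$. It then acts as a translation on each open ray.

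The next fact is \cite[Lemma 2.6]{BFM}. We include the usual argument, from the proof of Solodov's theorem.

\begin{lemma}\label{lem_one_point}
A leaf contains at most one point with nontrivial stabilizer.
\end{lemma}

\begin{proof}
We may assume the leaf is nonsingular, and identify it with $\R$. Let $K$ be the subgroup preserving the leaf and its orientation. The graphs of distinct elements of $K$ meet exactly once, so comparing elements near $+\infty$ gives a bi-invariant total order. If $f>1$, its fixed point $p$ is repelling. Given $k\in K$, for large $n$ we have $f^n(p-1)<k(p-1)$ and $f^n(p+1)>k(p+1)$, and hence $f^n>k$. So the order is Archimedean, and $K$ is abelian by H\"older's theorem \cite[Section 2.2.4]{Nav}. Its nontrivial elements therefore share their fixed point.
\end{proof}

\subsection{The circle at infinity}
The following theorem builds on work of Mather \cite{Mat} and Fenley \cite{Fen12}.

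\begin{theorem}[{\cite[Theorem 3]{Bon}}]\label{thm_circle}
A bifoliated plane has a unique compactification to a closed disc $\overline P=P\cup\partial P$ such that every ray converges to a point of $\partial P$, each point of $\partial P$ is an endpoint of at most countably many leaves, and each open arc of $\partial P$ contains endpoints of uncountably many leaves. In particular, foliation-preserving homeomorphisms extend to $\overline P$.
\end{theorem}

\begin{observation}\label{obs_ends}
Two rays have distinct endpoints if they leave one point in different directions, or if they leave a segment of a leaf transversely at different points.
\end{observation}

Indeed, each of the two regions that they bound, together with the segment, contains rays of uncountably many leaves. So a nonsingular leaf $l$ has a pair $\partial l$ of distinct endpoints, and two nonsingular leaves cross exactly when their pairs are linked. The pair $\partial l$ determines $l$, because two leaves with the same pair would cross a common leaf.

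Call a nonsingular leaf $l$ \emph{generic} if $\partial l'\to\partial l$ as nonsingular leaves $l'$ approach $l$ along a transversal. Endpoints vary monotonically along a transversal, and countably many transversals meet all leaves. Thus all but countably many leaves are generic.

\begin{lemma}[Separation]\label{lem_separate}
Any two distinct points $p,q\in\overline P$ are separated by the closures of uncountably many nonsingular leaves.
\end{lemma}

\begin{proof}
Suppose not. Then the set $L$ of nonsingular leaves whose closures avoid $p$ and $q$ and do not separate them omits only countably many leaves.

If $p,q\in\partial P$, each leaf of $L$ has both endpoints in one component of $\partial P\smallsetminus\{p,q\}$. Crossing leaves use the same component, so all leaves of $L$ do. The other component then contradicts Theorem \ref{thm_circle}.

If $p\in P$, take a small closed polygon $\Pi$ about $p$, not containing $q$, with one side across each ray at $p$. Choose its sides on leaves $l_1,\dots,l_{2k}\in L$, numbered cyclically. Let $U_i$ be the component of $\overline P\smallsetminus\overline{l_i}$ not containing $p$. Beyond the ends of its side, $\overline{l_i}$ lies in $U_{i-1}\cup U_{i+1}$. So the frontier of $\bigcup U_i$ lies in $\Pi$, and $\bigcup U_i$ contains the connected set $\overline P\smallsetminus\Pi$. Hence some $l_i$ separates $p$ from $q$, a contradiction.
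\end{proof}

Let $\overline\Lambda$ be the closure of $\Lambda$ in the space of two-point subsets of $\partial P$.

\begin{lemma}\label{lem_closure}
The set $\overline\Lambda\smallsetminus\Lambda$ is countable.
\end{lemma}

\begin{proof}
Fix $\xi,\eta$ in a countable dense subset of $\partial P$. It is enough to treat the set $E$ of pairs that separate $\xi$ from $\eta$ and are limits of pairs $\partial l$ with $l$ horizontal. These pairs are unlinked, so the arcs about $\xi$ that they bound are nested, and arc length embeds $E$ in $\R$. Only countably many points of a subset of $\R$ are isolated on one side. Every other $c\in E$ is the limit of strictly monotone sequences $\partial l_n$ and $\partial l_n'$, one from each side.

The closed strips between $l_n$ and $l_n'$ are nested and all meet a compact arc from $l_1$ to $l_1'$. Their intersection is therefore nonempty, and contains a horizontal leaf. All endpoints of this leaf lie in $c$. By Observation \ref{obs_ends}, it is nonsingular with endpoints $c$.
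\end{proof}

\subsection{Extending a boundary map}
The next statement is an easy special case of \cite[Corollary E]{prelam}, where only a dense set of leaves is given. We prove it directly.

\begin{proposition}\label{prop_extend}
Let $h\colon\partial P_1\to\partial P_2$ be a homeomorphism such that $h(\Lambda_1)$ and $\Lambda_2$ differ by at most countably many pairs. Then $h$ extends to a homeomorphism $H\colon\overline P_1\to\overline P_2$ taking the pair of foliations to the pair of foliations. If $h$ is equivariant for foliation-preserving actions of a group, so is $H$.
\end{proposition}

\begin{proof}
The map $h$ gives a bijection $l\mapsto l^*$ between sets $L_1,L_2$ of nonsingular leaves, each omitting only countably many leaves. It preserves crossing. So $H(l\cap m)=l^*\cap m^*$ defines a bijection between dense subsets of $\overline P_1$ and $\overline P_2$, equivariant if $h$ is.

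Use $h$ to match the two sides of each $k\in L_1$ with those of $k^*$. The point $l\cap m$ lies on a given side of $k$ exactly when one of $l,m$ lies on that side, and this can be read from the endpoints. Thus $H$ respects sides.

Let $\Gamma\subset\overline P_1\times\overline P_2$ be the closure of the graph of $H$. By compactness it projects onto both factors. Suppose $(z,w),(z,w')\in\Gamma$ with $w\neq w'$. By Lemma \ref{lem_separate}, two leaves of $L_2$ with disjoint closures separate $w$ from $w'$. They cut off neighborhoods of $w$ and $w'$ that are disjoint closed half-discs. The corresponding closed half-discs of $\overline P_1$ are disjoint too, yet both contain $z$, which is absurd. By symmetry, $\Gamma$ is the graph of a homeomorphism $H$. It respects the sides of all leaves of $L_1$, so it extends $h$, again by Lemma \ref{lem_separate}.

Since $L_1$ is connected under crossing, $l\mapsto l^*$ sends all horizontal leaves to one foliation and all vertical leaves to the other. So $H$ takes rectangles with sides on $L_1$ to rectangles, and by continuity it preserves their product structure. The same holds for $H^{-1}$. These rectangles cover the nonsingular points, so $H$ takes leaves to leaves.
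\end{proof}

\section{Leaves as limits of fixed sets}\label{sec_fixed}

We now compare $X$ with $\Lambda$. By definition, $\{\xi,\xi'\}\in X$ if and only if, for all disjoint open arcs $N\ni\xi$ and $N'\ni\xi'$, some $g\in G$ satisfies
\begin{equation}\label{eq_squeeze}
|\Fix(g)|\geq 3,\qquad \Fix(g)\subset N\cup N',\qquad \Fix(g)\text{ meets both } N \text{ and } N'.
\end{equation}
In particular $X$ is closed. The first lemma holds for any action preserving the foliations.

\begin{lemma}\label{lem_X_in_closure}
$X\subset\overline\Lambda$.
\end{lemma}

\begin{proof}
Given $g$ as in \eqref{eq_squeeze}, we find a nonsingular leaf joining $N$ to $N'$. Having three fixed points, $g$ preserves the orientation of $\partial P$. We may assume that two of them lie in $N$. Let $[p,q]\subset N$ be the smallest arc containing $\Fix(g)\cap N$. By Lemma \ref{lem_separate}, some nonsingular leaf $l$ has endpoints $u\in(p,q)$ and $u'\notin[p,q]$. Either $u'$ is a fixed point in $N'$, or it lies in a component of $\partial P\smallsetminus\Fix(g)$ with an endpoint in $N'$. In both cases $g^nu'\in N'$ for some $n\in\Z$. Since $g^nu\in(p,q)$, the leaf $g^nl$ joins $N$ to $N'$.
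\end{proof}

From now on the action of $G$ is Anosov-like.

\begin{definition}[Tight leaf]
A nonsingular leaf $l$ is \emph{tight} if each of its endpoints lies in arbitrarily small arcs of $\partial P$ cut off by nonsingular leaves crossing $l$.
\end{definition}

\begin{lemma}\label{lem_tight_in_X}
If $l$ is tight, then $\partial l\in X$.
\end{lemma}

\begin{proof}
Say $l$ is horizontal, and let $N,N'$ be disjoint open arcs about its endpoints. Choose nonsingular vertical leaves $m,m'$ that cross $l$ and cut off closed subarcs of $N,N'$ about these endpoints. Let $\Sigma$ be the closed region of $\overline P$ between $m$ and $m'$. Let $R\subset\Sigma$ be a thin rectangle along $l$, without singular points, with vertical sides on $m$ and $m'$.

We claim that some fixed horizontal leaf through $R$ has its fixed point outside $R$. By \ref{A2} we may pick two fixed horizontal leaves through $R$. Suppose their fixed points $a,b$ both lie in $R$, and let $k$ fix $a$ and expand $\cF^+(a)$. Then $k$ contracts $\cF^-(a)$, so the leaves $\cF^+(k^nb)$, $n\geq0$, all pass through $R$. By Lemma \ref{lem_one_point}, $\cF^-(b)$ meets $\cF^+(a)$ at a point other than $a$, so $\cF^-(k^nb)$ misses $R$ for large $n$. The point $k^nb$ proves the claim.

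Let $x\notin R$ be such a point, fixed by $g\neq1$. One ray $r$ at $x$ passes through $R$, say crossing $m$ and then $m'$, and so ends in $N'$. The other rays at $x$ cannot meet $m$, so they end in $N$. These endpoints are at least four distinct points of $\Fix(g)$. Finally, $g$ translates along $r$, so for some $n$ the leaves $g^nm$ and $g^nm'$ cross $r$ beyond $m'$. By Observation \ref{obs_ends}, $g^n\Sigma\cap\Sigma=\emptyset$. Hence $g$ fixes no point of $\Sigma$, and \eqref{eq_squeeze} holds.
\end{proof}

\section{Wedges and density of tight leaves}\label{sec_tight}

The goal of this section is the following.

\begin{proposition}\label{prop_tight}
If $P$ is neither trivial nor skew, the tight leaves of each foliation are dense.
\end{proposition}

We show that the only obstruction is a configuration called a wedge, and then that a wedge forces $P$ to be trivial or skew. The second part is a variant of the work of Barbot and Fenley on product regions, skew planes and one-sided branching \cite{Bar,Fen94,Fen95,Fen98}, which is extended to Anosov-like actions in \cite{BFM,BBM,BM}. We prove what we need from the axioms.

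\begin{definition}[Wedge]
Let $\tau$ be an oriented open interval in a vertical face. For $t\in\tau$, let $r_t$ be a horizontal ray from $t$ into the half-plane bounded by that face, with no singular point except possibly $t$. These rays form a \emph{wedge} with \emph{base} $\tau$ if every vertical leaf meeting $r_t$ also meets $r_{t'}$ for all $t'>t$. The wedge is \emph{flat} if all the $r_t$ meet the same vertical leaves.
\end{definition}

We picture the rays as pointing right and $t$ as increasing upwards. The sets of vertical leaves meeting the $r_t$ are nested intervals, so the union of the rays has foliated coordinates
\[
\{(s,t): t\in\tau,\ 0\leq s<\varphi(t)\},
\]
where $\varphi$ is nondecreasing. It is also left-continuous, since a vertical leaf meeting $r_t$ meets the nearby rays. We write $l_t$ and $v_s$ for the horizontal and vertical leaves through $(s,t)$. The \emph{interior} of the wedge is the part where $s>0$.

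\subsection{Planes without wedges}

\begin{lemma}\label{lem_baire}
If $P$ contains no wedge, the tight leaves of each foliation are dense.
\end{lemma}

\begin{proof}
Let $\tau$ be an open interval in a nonsingular vertical leaf $v$, parametrized by a real number $t$, and let $l_t$ be the horizontal leaf through $t$. Call one side of $v$ the right. Let $U_n$ be the set of $t$ such that some nonsingular vertical leaf to the right of $v$ meets $l_t$ but misses a nonsingular $l_{t'}$ with $t<t'<t+1/n$. If $t\in U_n$ and $l_t$ is nonsingular, then $t$ is an interior point of $U_n$.

We claim that the interior of $U_n$ is dense. If not, it misses an open interval $I$ of length less than $1/n$. Take $t<t'$ in $I$ with $l_t,l_{t'}$ nonsingular. Every nonsingular vertical leaf crossing $l_t$ to the right of $v$ then crosses $l_{t'}$, and so bounds a rectangle with $v$, $l_t$ and $l_{t'}$. Now let $t_0<t_1$ be any points of $I$. Let $z\in l_{t_0}$ lie to the right of $v$, with no singular point strictly between $v$ and $z$. Taking $t$ just below $t_0$ and $t'>t_1$, we get such a rectangle with $z$ in its interior. So $z$ is nonsingular and $\cF^-(z)$ meets $l_{t_1}$. Thus $I$ is the base of a wedge, a contradiction.

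Suppose $t\in\bigcap U_n$ and $l_t$ is generic. A vertical leaf witnessing $t\in U_n$ has its upper endpoint between the right endpoints of $l_t$ and $l_{t'}$. So, as we move right along $l_t$, the upper endpoints of the nonsingular vertical leaves converge monotonically to the right endpoint of $l_t$. The same argument applies to both sides of $v$ and both orientations of $\tau$. By Baire's theorem, all four conclusions hold for a dense set of $t$, and then $l_t$ is tight.
\end{proof}

\subsection{Planes with a wedge}

We first use a fixed point to enlarge a wedge.

\begin{observation}\label{obs_spread}
Suppose a ray $r$ of a wedge lies in a fixed leaf, with fixed point $x$. Then the whole face of $\cF^-(x)$ that faces the end of $r$ is the base of a wedge $\Omega(x)$. Near $r$, the rays of the two wedges agree outside a compact set, and are ordered in the same way. If the original wedge is flat, so is $\Omega(x)$.
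\end{observation}

\begin{proof}
The leaf has no singular point other than possibly $x$. After shrinking the base we can therefore slide it along the leaf, adding or removing a thin rectangle, until it is a neighborhood of $x$ in this face. Its images under the powers of an element fixing $x$ are again bases of wedges, and they exhaust the face.
\end{proof}

The wedge $\Omega(x)$ is invariant under any $g$ that fixes $x$ and its rays. We choose its coordinates so that $x=(0,0)$ and $t$ ranges over $\R$.

\begin{lemma}\label{lem_flat}
If $P$ contains a flat wedge, then $P$ is trivial.
\end{lemma}

\begin{proof}
By \ref{A2} and Observation \ref{obs_spread}, there is a flat wedge $\Omega(x)=[0,\infty)\times\R$, invariant under some $g\neq1$. We claim that each line $\{s\}\times\R$ with $s>0$ is a whole leaf.

If not, we may assume that some $(s,t)$ converges as $t\to+\infty$ to a point of a horizontal leaf $l'$, which is not one of the $l_t$. Either $gl'=l'$, or $l'$ and $gl'$ are distinct limits of the leaves $l_t$. By \ref{A4}, in both cases $l'$ contains a point $y$ fixed by some $k\neq1$. A vertical ray at $y$ meets $r_t$ for all large $t$. So it contains a line $\{s_0\}\times\R$ with $s_0>0$, which tends to $y$ as $t\to+\infty$. As $k$ translates along this ray, it preserves none of the $l_t$.

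Take $t$ large with $l_t$ nonsingular, and write $k(s_0,t)=(s_0,t')$. One of the segments $k([0,s_0]\times\{t\})$ and $[0,s_0]\times\{t'\}$ contains the other. So, after inverting $k$ if necessary, $kv_s=v_{f(s)}$ for a continuous increasing map $f\colon[0,s_0]\to[0,s_0]$. The sequence $f^n(0)$ converges from below to a fixed point $c$ of $f$. By \ref{A1}, $k$ fixes a point $z\in v_c$. The leaf $\cF^+(z)$ meets $v_s$ for all $s\leq c$ near $c$. Hence it meets $k^nv_0$ for large $n$, and being $k$-invariant it meets $v_0$. Now $z$ lies in the closed half-plane bounded by the base of $\Omega(x)$: this is clear unless $c=0$ and $v_0$ is singular, and then $z=x$. So $\cF^+(z)$ meets the base, and is a $k$-invariant leaf $l_t$. This contradiction proves the claim.

By \ref{A2} and the claim, the interior of $\Omega(x)$ contains a point $x'$ with nontrivial stabilizer. The upward vertical rays from a horizontal segment through $x'$ form a flat wedge, as do the downward ones. Enlarge both to wedges with base $\cF^+(x')$, and apply the claim to each. Their union is a product saturated by both foliations, so it is $P$.
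\end{proof}

\begin{lemma}\label{lem_skew}
If $P$ contains a wedge but no flat wedge, then $P$ is skew.
\end{lemma}

\begin{proof}
As there is no flat wedge, $\varphi$ is strictly increasing for every wedge. In the first two steps, $x$ is any point as in Observation \ref{obs_spread}, fixed by $g\neq1$, and we use the coordinates of $\Omega(x)$. Step 1 is Fenley's construction of a lozenge from a perfect fit.

\step{Step 1: a second fixed point.}
The element $g$ acts on each coordinate separately. It fixes no $t\neq0$ and no $s\in(0,\varphi(0))$. It does fix $s=\inf\varphi$, so
\begin{equation}\label{eq_inf}
\inf\varphi=0.
\end{equation}
It also fixes $s=\varphi(0)$, so it has a fixed point $x^+$ on $v_{\varphi(0)}$. The invariant interval $\{\varphi(0)\}\times(0,\infty)$ has no fixed point, so it is an open ray at $x^+$. For $s$ slightly less than $\varphi(0)$, the leaf $\cF^+(x^+)$ therefore passes through one end of $\{s\}\times(0,\infty)$. This is not the end $t=0$, since $g$ has only one fixed point on $l_0$. By $g$-invariance,
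\begin{equation}\label{eq_lozenge}
\text{for } 0<s<\varphi(0),\quad \lim_{t\to+\infty}(s,t) \text{ exists and lies on } \cF^+(x^+), \text{ to the left of } x^+.
\end{equation}

\step{Step 2: $x^+$ lies in the interior of a wedge.}
It is enough to find a point $p=(s,t)$ of $\Omega(x)$ with nontrivial stabilizer and $0<s<\varphi(0)$. Indeed, $\Omega(p)$ then has base $v_s$, and contains $x^+$ in its interior by \eqref{eq_lozenge}.

Choose $t<0$ with $l_t$ fixed, and let $y$ be its fixed point. By Lemma \ref{lem_one_point}, $y\notin\cF^-(x)$. If $y\in r_t$, take $p=y$. Otherwise the base of $\Omega(x)$ crosses the ray of $\Omega(y)$ that starts at $y$. By \eqref{eq_lozenge} applied to $y$, this base continues upwards, through nonsingular points, until it meets $\cF^+(y^+)$ to the left of $y^+$. Thus $y^+$ lies in $\Omega(x)$, on the leaf $v_{\varphi(t)}$, and we take $p=y^+$.

It follows that $x^+$ is nonsingular and $\Omega(x^+)$ is defined. Its base is the whole leaf $v_{\varphi(0)}$, and its rays below $x^+$ are the tails of the $r_t$ with $t>0$.

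\step{Step 3: $\varphi$ is continuous for every wedge.}
Suppose $\varphi$ jumps at $t_0$, and fix $t_1>t_0$. For $s$ in the gap, the segments $\{s\}\times(t_0,t_1]$ cannot all be rays, or they would form a flat wedge. So one of them has a limit point as $t\to t_0$, on a leaf distinct from $l_{t_0}$ and nonseparated from it. By \ref{A4}, $l_{t_0}$ is fixed. Let $x$ be its fixed point. The jump appears in $\Omega(x)$ at $t=0$. Then a vertical leaf to the right of $x^+$ meets every ray of $\Omega(x^+)$, contradicting \eqref{eq_inf} for $x^+$.

We deduce that, in every wedge,
\begin{equation}\label{eq_accum}
\text{as } t\to t_0, \text{ the rays } r_t \text{ accumulate only on } r_{t_0}.
\end{equation}
Indeed, near an accumulation point $w$, an interval of vertical leaves meets a sequence $r_{t_n}$ at points converging to $\cF^+(w)$. By continuity of $\varphi$, one of these leaves is a $v_s$ with $s<\varphi(t_0)$. So $\cF^+(w)=l_{t_0}$, and hence $w\in r_{t_0}$.

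\step{Step 4: $P$ is covered by triangles.}
A \emph{triangle} is an open set with foliated coordinates $\{0<s<t<1\}$ in which the horizontal segments running right to the diagonal, and the vertical segments running down to it, are rays. This notion is symmetric in the two foliations. By \eqref{eq_inf}, Step 3 and \eqref{eq_accum}, the interior of every $\Omega(x)$ is a triangle.

Let $z=(s_0,t_0)$ lie in a triangle. Its subsets $\{a\leq s<t\}$ are wedges. So by Step 2, whenever $l_t$ is fixed, with fixed point $x$, the vertical leaf $v_t$ is the base of $\Omega(x^+)$. By \ref{A2} there are such $t<s_0$ arbitrarily close to $s_0$. Let $z'\in\cF^-(z)$ be any point with no singular point strictly between $z$ and $z'$. One of these bases passes just to the left of $z'$, so $z'$ lies in the interior of the corresponding wedge. In particular $z'$ is nonsingular. Hence all of $\cF^-(z)$ is covered by triangles, and by symmetry so is $\cF^+(z)$.

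The union of the triangles is thus saturated by both foliations, so it is $P$. In particular $P$ is nonsingular, and we may orient the foliations so that ``right'' and ``down'' agree with one given triangle. The construction above preserves these directions, so $P$ is covered by triangles that agree with them.

\step{Step 5: global coordinates.}
If a sequence of horizontal leaves had two limit leaves, then the rightward rays starting near one of them would accumulate on the other, contradicting \eqref{eq_accum}. The same holds for vertical leaves. So both leaf spaces are Hausdorff, hence lines, and $P$ is an open subset of $\R^2$ whose rows and columns are intervals.

The triangles show that the right end of row $t$ is a finite, continuous, strictly increasing function of $t$, and that it takes every value. Reparametrize $s$ so that this function is the identity. Then $P=\{s<t<\beta(s)\}$ for some $\beta\colon\R\to\R\cup\{+\infty\}$, which is nondecreasing since rows are connected. If $\beta$ were constant on an interval, some upward rays would form a flat wedge. If its image missed an interval, some leftward rays would. So $\beta$ is a homeomorphism of $\R$ with $\beta(s)>s$. It is conjugate to $s\mapsto s+1$, and $P$ is skew.
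\end{proof}

Lemmas \ref{lem_baire}, \ref{lem_flat} and \ref{lem_skew} together prove Proposition \ref{prop_tight}.

\section{From the circle to the plane}\label{sec_proofs}

It remains to assemble the pieces and to treat the two special planes.

\begin{proof}[Proof of Theorem \ref{thm_leaves}]
The set $X$ is closed, and it contains $\partial l$ for every tight leaf $l$ by Lemma \ref{lem_tight_in_X}. By Proposition \ref{prop_tight}, it therefore contains $\partial l$ for every generic leaf. So $\Lambda\smallsetminus X$ is countable. By Lemmas \ref{lem_X_in_closure} and \ref{lem_closure}, so is $X\smallsetminus\Lambda$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_minimal}]
An open arc $O$ contains an endpoint of a generic leaf, and hence of a tight leaf $l$. Generic leaves crossing $l$ far enough out have both endpoints in $O$. So $X$ contains a pair in $O$, and some $g$ has a nonempty fixed set contained in $O$ and preserves orientation. Every $g$-orbit in $\partial P$ converges to a fixed point, and so meets $O$.
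\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
By uniqueness in Theorem \ref{thm_circle}, the trivial plane compactifies to a square, and the skew plane to a closed strip with its two ends added. Call the four corners of the square, or the two ends of the strip, the \emph{vertices}. They are the boundary points that are not endpoints of leaves, so $G$ permutes them. Every other boundary point is an endpoint of one or two leaves, and has infinite orbit. Indeed, by \ref{A2} and Lemma \ref{lem_one_point}, any leaf $l$ is crossed by a fixed leaf whose fixed point is not on $l$, so $l$ has infinite orbit.

With Corollary \ref{cor_minimal}, this shows that the number of boundary points with finite orbit is four for a trivial plane, two for a skew plane, and zero otherwise. So $P_1$ and $P_2$ have the same type, and $h$ preserves vertices. If there are vertices, let $G_0$ be the finite index subgroup that fixes them and preserves the orientation of the circle.

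\step{Case 1: the planes are neither trivial nor skew.}
We have $h(X_1)=X_2$, so Theorem \ref{thm_leaves} and Proposition \ref{prop_extend} give an equivariant extension of $h$.

\step{Case 2: the planes are trivial.}
By \ref{A1}, a nontrivial element preserves at most one leaf of each foliation. Let $l$ be a leaf of $P_1$ preserved by a nontrivial $g\in G_0$. The two points of $h(\partial l)$ lie on opposite sides of the square, so they are endpoints of $g$-invariant leaves of the same foliation. These leaves coincide, so $h(\partial l)\in\Lambda_2$. By \ref{A2}, continuity and symmetry, $h(\Lambda_1)=\Lambda_2$, and Proposition \ref{prop_extend} applies.

\step{Case 3: the planes are skew.}
Write $P_1=\{s<t<s+1\}$ and parametrize both boundary lines by $t$. For $n\in\Z$, let $C_n$ be the set of pairs consisting of a point $u$ of the lower line and the point $u+n$ of the upper line. The horizontal leaves give $C_0$ and the vertical leaves give $C_1$. Thus $G_0$ acts in the same way on both lines, commuting with $u\mapsto u+1$.

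Suppose a nontrivial $g\in G_0$ fixes $u$. By \ref{A1}, it has exactly one fixed point in $(u-1,u)$, which is attracting if $u$ is repelling and vice versa. So $u+\Z$ is exactly the set of fixed points of the same kind as $u$. Such $u$ are dense by \ref{A2}. Hence an increasing homeomorphism of $\R$ that commutes with $G_0$ moves a dense set of points by integers. The group of these homeomorphisms is therefore the group of integer translations.

Pulled back by $h$, each foliation of $P_2$ gives an increasing $G_0$-equivariant homeomorphism from the lower line to the upper one. So the two foliations give $C_a$ and $C_b$ for some integers $a,b$. By the previous paragraph applied to $P_2$, translation by $b-a$ generates the group of integer translations, so $|a-b|=1$.

For $n=0,1$, let $\sigma_n$ be the involution of $\partial P_1$ that fixes the vertices and exchanges the two points of each pair in $C_n$. It commutes with $G$, and it takes $C_j$ to $C_{2n-j}$. So some $\sigma\in\langle\sigma_0,\sigma_1\rangle$ takes $C_0\cup C_1$ to $C_a\cup C_b$. Proposition \ref{prop_extend} now applies to $h\circ\sigma$.
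\end{proof}

\begin{rem}
The exception for skew planes in Theorem \ref{thm_main} is needed. The equivariant map $\sigma_0$ takes $C_1$ to $C_{-1}$, so it has no extension preserving the pair of foliations.
\end{rem}

\begin{proof}[Proof of Corollary \ref{cor_flows}]
We pass between flows and planes by the same two facts as in \cite{BBM}. First, the action of $\pi_1(M)$ on the orbit space of a pseudo-Anosov flow on a closed $3$-manifold is Anosov-like \cite[Theorem 1.4.12]{BM}, Axiom \ref{A4} being due to Fenley \cite{Fen98}. Second, two such flows with conjugate orbit space actions are orbit equivalent. This is \cite[Th\'eor\`eme 3.4]{Bar}; see \cite{BM} for the topological pseudo-Anosov setting. Theorem \ref{thm_main} supplies the conjugacy.
\end{proof}

\end{document}
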